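\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate,cite,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Uniqueness for vectorial and higher order $L^\infty$-variational problems of fractional order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om\subset\R^n$ be any bounded open set and let $D^s$ be the Riesz fractional gradient. We prove that the functional
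$$
\|D^su\|_{L^\infty(\R^n)},\qquad u:\R^n\to\R^N,
$$
has exactly one minimiser with given regular data outside $\Om$. The same holds for the full fractional derivative of any non-integer order and, under a density condition on $\Om$, for every operator $\D=A(-\Delta)^{-t}$ with $A$ elliptic and possibly overdetermined. The minimiser solves $\D u=e_\infty\sgn\mu$ almost everywhere in $\Om$, where $\mu$ is a measure with $\D^*\mu=0$ in $\Om$. In particular, $|\D u|$ is constant in $\Om$. For the Riesz gradient we also prove regularity and stability estimates with optimal exponents.
\end{abstract}

\section{Introduction}\label{sec:intro}

For $n,N\in\N$ and $s\in(0,1)$, the Riesz fractional gradient \cite{ShS} of a map $u\in C^\infty_c(\R^n;\R^N)$ is
$$
D^su(x):=D(-\Delta)^{-\frac{1-s}2}u(x)=\gamma_{n,s}\int_{\R^n}\frac{(u(x)-u(y))\otimes(x-y)}{|x-y|^{n+s+1}}\,dy .
$$
Minimising $\|D^su\|_{L^\infty(\R^n)}$ with prescribed values outside a bounded open set $\Om$ is the fractional counterpart of Aronsson's problem. We treat it as a member of a larger family. Let
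$$
A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad A_\alpha\in\R^{M\times N},
$$
be \emph{elliptic}, in the sense that $A(\xi):=\sum A_\alpha\xi^\alpha$ is injective for every $\xi\in\R^n\setminus\{0\}$. Fix $t\in(0,1)$ with $\sigma:=k-2t>0$. We consider the operator of order $\sigma$ and the supremal functional given by
\begin{equation}\label{E}
\D:=A(-\Delta)^{-t},\qquad E_\infty(u):=\|\D u\|_{L^\infty(\R^n)},
\end{equation}
where $\R^M$ carries the Euclidean norm. For $\sigma\notin\N$, $k=\lceil\sigma\rceil$ and $A=D^k$, we get the \emph{full fractional derivative} $D^\sigma$. This is the Riesz gradient if $\sigma<1$ and a fractional Hessian if $1<\sigma<2$. The choice $A=-\Delta$, $t=1-s$ gives $(-\Delta)^s$, and the symmetrised gradient gives a fractional strain.

The functional is defined on
$$
\W:=\{u\in L^\infty(\R^n;\R^N):\D u\in L^\infty(\R^n;\R^M)\}.
$$
Elements of $\W$ have continuous derivatives of all orders $j<\sigma$ (Lemma \ref{coercive}), and we set
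$$
\W_0(\Om):=\{\phi\in\W: D^j\phi=0\mbox{ in }\R^n\setminus\Om\mbox{ for }0\le j<\sigma\},\qquad \W_{u_0}(\Om):=u_0+\W_0(\Om).
$$
If $\sigma\le1$, or if $\R^n\setminus\Om$ is the closure of its interior, the exterior condition just says that $u=u_0$ outside $\Om$. Our problem is
$$
e_\infty:=\inf_{\W_{u_0}(\Om)}E_\infty .
$$

We first recall the context. Minimisers of the local functional $\|Du\|_{L^\infty(\Om)}$ are in general not unique, because the functional only sees the set where $|Du|$ is maximal, and this may be a single segment. For this reason Aronsson \cite{A} introduced absolute minimisers, whose uniqueness was proved by Jensen \cite{J}. Jensen's proof is a comparison argument for scalar problems of first order. See \cite{SS,KM2,M,CKM} for the difficulties that arise with vector-valued maps or higher derivatives.

A different route to uniqueness was found by Katzourakis and Moser \cite{KM} for $\|\Delta u\|_{L^\infty}$. Carano and Moser \cite{CM}, whose paper is our starting point, carried it over to $(-\Delta)^s$. In these problems the Lagrange multiplier solves a determined elliptic equation. It is therefore an analytic function, and its sign prescribes the (fractional) Laplacian of the minimiser almost everywhere. For gradients and Hessians this argument is not available: the multiplier has more components than equations, and all one knows is that it is a measure. Existence for supremal functionals of the Riesz gradient is due to Sch\"onberger \cite{Sc}. As observed in \cite{CM}, that work does not treat uniqueness or the Euler--Lagrange equation, and we know of no uniqueness theorem even for $N=1$. The nonlocal infinity Laplacians of \cite{CLM,BCF} arise from other constructions and will not be considered.

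We show that in the fractional setting uniqueness holds for all these operators, already for global minimisers. To state the equation we need the direction of a vector-valued measure at Lebesgue almost every point, even if the measure is singular. For a finite measure $\mu\ne0$ we set
\begin{equation}\label{sgn}
\omega_r(x):=\Big(1+\frac{|x|^2}{r^2}\Big)^{-n-k},\qquad \sgn\mu(x):=\lim_{r\to0}\frac{\omega_r*\mu(x)}{\omega_r*|\mu|(x)},
\end{equation}
whenever the limit exists. If $\mu$ has a continuous density $f$ near $x$ and $f(x)\neq0$, this is $f(x)/|f(x)|$.

\begin{Theorem}\label{main}
Let $\Om\subset\R^n$ be a non-empty bounded open set. Assume one of the following:
\begin{enumerate}[(a)]
\item $\D=D^\sigma$ for some non-integer $\sigma>0$;
\item $\D=(-\Delta)^s$ for some $s\in(0,1)$;
\item $\D$ is any operator as in \eqref{E}, and there is $c>0$ such that $|\Om\cap B_r(x)|\ge cr^n$ for all $x\in\partial\Om$ and $r\in(0,1]$.
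\end{enumerate}
Let $u_0\in\W$ be non-constant in $\R^n\setminus\Om$, with $\D u_0\in C_0(\R^n)$. Then $e_\infty>0$, and $E_\infty$ has exactly one minimiser $u_\infty$ in $\W_{u_0}(\Om)$. It satisfies
\begin{equation}\label{eikonal}
|\D u_\infty|=e_\infty\qquad\mbox{a.e. in }\Om.
\end{equation}
Moreover, there is a compactly supported $\R^M$-valued measure $\mu$, with $|\mu|(\R^n)\le1$, such that
\begin{equation}\label{PDE}
\D^*\mu=0\quad\mbox{in }\Om,\qquad\qquad \D u_\infty=e_\infty\sgn\mu\quad\mbox{a.e. in }\Om,
\end{equation}
and
\begin{equation}\label{PDEout}
\D u_\infty=e_\infty\frac{d\mu}{d|\mu|}\qquad|\mu|\mbox{-a.e. in }\R^n\setminus\overline\Om .
\end{equation}
The distribution $g:=A^*\mu$ is real analytic in $\Om$ and does not vanish identically on any component of $\Om$. For this $\mu$, no other element of $\W_{u_0}(\Om)$ satisfies \eqref{PDE}.
\end{Theorem}

In \eqref{PDE} and elsewhere, ``a.e.'' refers to Lebesgue measure, and $\D^*\mu=0$ in $\Om$ means that $\int\D\varphi\cdot d\mu=0$ for all $\varphi\in C^\infty_c(\Om;\R^N)$. The condition $\D u_0\in C_0$ holds for $u_0\in C_c^{\sigma+\gamma}$, $\gamma>0$. It cannot simply be dropped (Example \ref{rough}).

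In case (b) we have $g=-\Delta\mu$, so $\mu$ itself is analytic in $\Om$, and we recover the uniqueness and the equation of \cite[Theorem 1.1]{CM}. In that case the proof also works if the condition on the derivatives is omitted from $\W_0(\Om)$. In case (a) with $\sigma=s<1$, the theorem is a fractional analogue of Jensen's theorem, valid for maps into $\R^N$ and with no assumption on $\partial\Om$. Here \eqref{PDE} is the fractional Aronsson system
$$
\mathrm{div}^s\mu=0,\qquad D^su_\infty=e_\infty\sgn\mu\qquad\mbox{in }\Om .
$$
For this problem we can say more.

\begin{Theorem}\label{regularity}
In Theorem \ref{main}, let $\D=D^s$ with $s\in(0,1)$. For every compact $S\subset\Om$ there is $C>0$ such that
\begin{equation}\label{besov}
\int_S|g(x)|\,|D^su_\infty(x+h)-D^su_\infty(x)|^2\,dx\le C|h|\qquad\forall h\in\R^n,
\end{equation}
and, for every $u\in\W_{u_0}(\Om)$ with $E_\infty(u)\le2e_\infty$,
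\begin{equation}\label{stability}
\int_S|g|\,|D^su-D^su_\infty|^2\,dx\le C\big(E_\infty(u)-e_\infty\big)^{1/2}.
\end{equation}
Neither exponent on the right-hand side can be improved.
\end{Theorem}

Thus $D^su_\infty$ belongs locally to the Besov space $B^{1/2}_{2,\infty}$ away from the analytic null set $\{g=0\}$. Since a small negative power of $|g|$ is integrable on $S$, H\"older's inequality removes the weight at the cost of smaller exponents.

We record two consequences. The first is that the whole family of $L^p$-minimisers converges strongly (Corollary \ref{Lp}). The second concerns the clamped eigenvalue problem for $\|(-\Delta)^su\|_{L^\infty}/\|u\|_{L^\infty}$. Carano and Carbotti \cite{CC} conjectured that, on sufficiently symmetric domains, their multiplier has a negligible nodal set, which would force $|(-\Delta)^su|$ to be constant in $\Om$. We prove this last property for every minimiser, every bounded open set and every $\D$ (Corollary \ref{eigen}).

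The proof of Theorem \ref{main} makes no attempt to show that $\mu$ is regular. Only $g=A^*\mu$ is analytic, and unique continuation for $(-\Delta)^t$ prevents it from vanishing on an open set. This gives $|\mu|(B_r(x))\gtrsim r^{n+k}$ at almost every $x\in\Om$. The bound is far too weak to imply that $\mu$ has an absolutely continuous part. The main new step, Lemma \ref{key}, shows that it is nevertheless enough. Up to a smooth term we have $\D u=Av$, and we test the equation for $\mu$ with $\omega_r(\cdot-x)$ times the Taylor remainder of $v$ at $x$. It follows that $\D u(x)$ is the limit of the averages of $\D u$ \emph{with respect to the multiplier}, for Lebesgue almost every $x$. So the multiplier detects every set of positive measure on which $|\D u|<e_\infty$.

Several ingredients have precedents. Measures as multipliers of supremal problems appear in \cite{EY,KM2,M}, and finitely additive multipliers for fractional gradient constraints in \cite{ARS}. The passage between fractional and classical gradients is used systematically in \cite{KS}. Unique continuation plays here the role that the approximation theorem of \cite{DSV} has in \cite{CM}. For $N=k=1$, identity \eqref{eikonal} is akin to the fact that a Kantorovich potential has unit slope where mass is moved \cite{EGa}; the usual proof of that fact needs transport rays, which we do not have. Estimates of Caccioppoli type at almost every point are used for unique continuation in \cite{dFG}. The first step towards Theorem \ref{regularity} follows the idea of regularity by duality \cite{Sa}.

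Section \ref{sec:gen} extends uniqueness to supremands $H(x,\D u)$ with strictly convex level sets. For the operator norm of $D^su$ we obtain the analogue of \eqref{eikonal}, but uniqueness remains open. We also do not know whether Theorem \ref{regularity} has a counterpart for $k\ge2$, or whether the density condition in (c) is needed.

\section{Notation}\label{sec:not}

We write $C_0^j$ for the $C^j$-functions on $\R^n$ that vanish at infinity together with their derivatives up to order $j$, and $C_0=C_0^0$. For non-integer $\alpha>0$, $C^\alpha$ is the usual space of bounded H\"older functions on $\R^n$, and $H^l$ is the $L^2$-Sobolev space. Target spaces are omitted when they are clear. The formal adjoint of $A$ is $A^*$. The letters $c,C$ denote positive constants that may change from line to line.

Let $K$ be the Riesz kernel, normalised so that $\widehat K(\xi)=|\xi|^{-2t}$ for $\xi\ne0$. It is a multiple of $|x|^{2t-n}$, or of $\log|x|$ if $n=2t=1$. Using a smooth cut-off, write $K=K_0+K_1$, where $K_0\in L^1$ has compact support and $K_1$ is smooth. The matrix $AK_1$ is $O(|x|^{-n-\sigma})$, and it is integrable together with all its derivatives. For $u\in L^\infty$ we define
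\begin{equation}\label{split}
\D u:=(AK)*u=Av+F,\qquad v:=K_0*u,\quad F:=(AK_1)*u .
\end{equation}
Here $v$ is bounded, and $F$ is smooth and bounded. The following properties are immediate.
\begin{itemize}
\item $\D$ commutes with convolutions. It is the Fourier multiplier with symbol $m(\xi)=i^kA(\xi)|\xi|^{-2t}$.
\item $\D$ maps $C^k_0$ continuously into $C_0$.
\item $\D u$ is smooth outside $\supp u$. If $\supp u$ is compact, then $\D u(x)=O(|x|^{-n-\sigma})$ at infinity.
\item If $u_j\to u$ uniformly, then $\D u_j\to\D u$ in the sense of distributions.
\end{itemize}

Let $\Lambda\in L^\infty(\R^n;\R^M)^*$. For $f\in L^\infty(\R^n)$ with $f\ge0$, set
$$
|\Lambda|(f):=\sup\{\Lambda(Z):|Z|\le f\mbox{ a.e.}\}.
$$
This is additive in $f$, because any $Z$ with $|Z|\le f_1+f_2$ splits in the proportions $f_1:f_2$. Hence $|\Lambda|$ extends to a positive linear functional, with $|\Lambda(Z)|\le|\Lambda|(|Z|)$ and $|\Lambda|(1)=\|\Lambda\|$. We always denote by $\mu$ and $\lambda$ the finite Radon measures that represent $\Lambda$ and $|\Lambda|$ on $C_0$. They satisfy $|\mu|\le\lambda$ and $\lambda(\R^n)\le\|\Lambda\|$.

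\section{Properties of the operator $\D$}\label{sec:prel}

We will use the following unique continuation property. It goes back to M.~Riesz \cite{R}, and in this form it is \cite[Theorem 1.2]{GSU}.

\begin{Theorem}[Unique continuation]\label{UCP}
Let $t\in(0,1)$, $l\in\R$ and $T\in H^{-l}(\R^n)$. If $T$ and $(-\Delta)^tT$ both vanish in a non-empty open set, then $T=0$.
\end{Theorem}

\begin{Lemma}[Coercivity and approximation]\label{coercive}
Let $\alpha\in(0,\sigma)\setminus\N$.
\begin{enumerate}[(i)]
\item $\W\subset C^\alpha$. If $u\in\W$ and $\D u=0$, then $u$ is constant.
\item There are $p_0<\infty$ and $C$ such that $\|\phi\|_{C^\alpha}\le C\|\D\phi\|_{L^p(\R^n)}$ for all $p\in[p_0,\infty]$ and all $\phi\in L^\infty$ that vanish outside $\Om$ and have $\D\phi\in L^p$.
\item If $u\in\W$ and $\D u\in C_0$, then $\D u$ is a uniform limit of functions $\D\psi$ with $\psi\in C_c^\infty(\R^n)$.
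\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Pi_j$, $j\in\mathbb Z$, be the Fourier multiplier with symbol $\theta(2^{-j}\xi)$, where $\theta\in C^\infty_c$ is radial and equal to $1$ near $0$. Set $Q_j=\Pi_j-\Pi_{j-1}$. By ellipticity, $m$ has the left inverse $(m^*m)^{-1}m^*$, which is smooth away from $0$ and homogeneous of degree $-\sigma$. Hence there is a Schwartz function $G$ such that
\begin{equation}\label{LP}
Q_ju=2^{j(n-\sigma)}G(2^j\,\cdot)*\D u,\qquad\mbox{so}\qquad\|Q_ju\|_{L^\infty}\le C2^{-j(\sigma-n/p)}\|\D u\|_{L^p},
\end{equation}
with $C$ independent of $j$ and $p$. For $p=\infty$ this gives $u\in C^\alpha$. If $\D u=0$, then $\widehat u$ is supported at the origin, so the bounded function $u$ is constant. This proves (i).

For (ii), choose $p_0$ with $\sigma-n/p_0>\alpha$. Since $\|\Pi_j\phi\|_{L^\infty}\le C2^{jn}|\Om|\|\phi\|_{L^\infty}$, we can fix $j_0$ such that $\|\Pi_{j_0}\phi\|_{L^\infty}\le\frac12\|\phi\|_{L^\infty}$. By \eqref{LP}, $\|\phi-\Pi_{j_0}\phi\|_{C^\alpha}\le C\|\D\phi\|_{L^p}$. This bounds first $\|\phi\|_{L^\infty}$ and then $\|\phi\|_{C^\alpha}$.

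For (iii), set $z_j=(\Pi_j-\Pi_{-j})u$. By \eqref{LP}, $z_j\in C_0^k$. Moreover, $\D z_j=(\Pi_j-\Pi_{-j})\D u\to\D u$ uniformly, because $\D u\in C_0$. Finally, $C^\infty_c$ is dense in $C^k_0$.
\end{proof}

\begin{Lemma}[Taylor expansion]\label{taylor}
Let $u\in\W$ and let $v,F$ be as in \eqref{split}. Then $v\in W^{k,p}_{\rm loc}$ for all $p<\infty$. For a.e.\ $x_0$ there is a polynomial $P$ of degree at most $k$ such that $\D u(x_0)=AP+F(x_0)$ and
$$
|D^j(v-P)(x)|=o(|x-x_0|^{k-j})\quad\mbox{as }x\to x_0,\qquad 0\le j<k .
$$
\end{Lemma}

\begin{proof}
We have $Av=\D u-F\in L^\infty$. The interior Calder\'on--Zygmund estimates for the elliptic system $A^*A$ give $v\in W^{k,p}_{\rm loc}$. Taking $p>n$, we see that $D^{k-1}v$ is continuous and classically differentiable a.e., with derivative equal to its weak derivative. At such a point, let $P$ be the Taylor polynomial of $v$.
\end{proof}

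The next lemma is the only place where the alternatives (a)--(c) enter.

\begin{Lemma}[Injectivity]\label{kernel}
Assume (a), (b) or (c) of Theorem \ref{main}. If $\phi\in\W_0(\Om)$ and $\D\phi=0$ a.e.\ in $\Om$, then $\phi=0$.
\end{Lemma}

\begin{proof}
\emph{Case (a).} Here $2t<1\le n$. Let $\varphi$ be a component of $D^{k-1}\phi$. It is continuous and vanishes outside $\Om$. Set $w=K*\varphi\in C_0$. The first derivatives of $w$ are components of $D^\sigma\phi$, so $w$ is Lipschitz in $\R^n$ and locally constant in $\Om$. Since $2t<1$, the identity $(-\Delta)^tw=\varphi$ holds pointwise:
$$
\varphi(x)=c_{n,t}\int_{\R^n}\frac{w(x)-w(y)}{|x-y|^{n+2t}}\,dy\qquad\forall x\in\R^n .
$$
Suppose that $\max w>0$. The set of maximum points is compact and non-empty. On it $\varphi>0$, so it lies in $\Om$, and therefore it is also open. This is impossible. The same applies to $-w$. Hence $w=0$, so $D^{k-1}\phi=0$ and $\phi=0$.

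\emph{Case (b).} Both $\phi$ and $(-\Delta)^s\phi$ belong to $L^2$, and their product vanishes a.e. By Plancherel's theorem, $\int|\xi|^{2s}|\widehat\phi|^2=0$.

\emph{Case (c).} The density condition implies $|\partial\Om|=0$. The function $h=\D\phi$ is bounded, decays at infinity, and satisfies $(-\Delta)^th=A\phi$. So it is smooth and $t$-harmonic in $\R^n\setminus\overline\Om$. Suppose that $b:=\|h\|_{L^\infty}>0$, and choose $R$ such that $|h(x)|\le b/2$ if $\mathrm{dist}(x,\Om)>R$.

Let $0<d:=\mathrm{dist}(x,\Om)\le R$. The mean value formula for $t$-harmonic functions (\cite{Bu}, applied to mollifications of $h$) gives
$$
h(x)=\int_{|y-x|>d/2}p(y)h(y)\,dy,\qquad p(y)=\frac{c\,d^{2t}}{(|y-x|^2-d^2/4)^t\,|y-x|^n},
$$
where $p$ is a probability density. On $\Om\cap B_{2d}(x)$ we have $h=0$ a.e.\ and $p\ge cd^{-n}$. This set has measure at least $cd^n$, with $c$ depending on $R$ but not on $x$. Thus $|h(x)|\le(1-c)b$, which contradicts the definition of $b$. So $\D\phi=0$, and $\phi=0$ by Lemma \ref{coercive}.
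\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We prove existence, then study multipliers, and then derive the PDE and uniqueness. Theorem \ref{regularity} is proved last.

\subsection{Existence and positivity of the minimum}\label{subs:exist}

Fix a non-integer $\alpha$ with $\lceil\sigma\rceil-1<\alpha<\sigma$, and let $(u_j)$ be a minimising sequence. By Lemma \ref{coercive}, $u_j-u_0$ is bounded in $C^\alpha$. Along a subsequence, $u_j-u_0$ converges uniformly together with its derivatives of order less than $\sigma$, and $\D u_j$ converges weakly$^*$ in $L^\infty$. The limit belongs to $\W_{u_0}(\Om)$, and it is a minimiser by lower semicontinuity. If $e_\infty=0$, this minimiser is constant by Lemma \ref{coercive}(i), contrary to the assumption on $u_0$.

\subsection{Multipliers}\label{subs:mult}

The results of this subsection hold for every bounded open set $\Om$ and do not involve any minimisation.

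\begin{Definition}
A functional $\Lambda\in L^\infty(\R^n;\R^M)^*$ is a \emph{multiplier} on $\Om$ if $\Lambda(\D\phi)=0$ for all $\phi\in\W_0(\Om)$, and $\Lambda(\D\psi)\ne0$ for some $\psi\in C_c^\infty(\R^n)$.
\end{Definition}

\begin{Lemma}[Non-degeneracy of multipliers]\label{analytic}
Let $\Lambda$ be a multiplier on $\Om$, with associated measures $\mu$ and $\lambda$, and let $g=A^*\mu$.
\begin{enumerate}[(i)]
\item $\D^*\mu=0$ in $\Om$. Moreover, $g$ is real analytic in $\Om$ and vanishes identically on no component. In particular, $g\ne0$ a.e.\ in $\Om$.
\item If $\zeta\in\bigcap_{1<p<\infty}W^{k,p}(\R^n)$ has compact support in $\Om$ and $A\zeta\in L^\infty$, then
\begin{equation}\label{test}
\Lambda(A\zeta)=\int_\Om g\cdot\zeta\,dx .
\end{equation}
\item For every compact $S\subset\Om$ there is $C$ such that, for all $y\in S$ and all small $r>0$,
\begin{equation}\label{lower}
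r^{n+k}\big(|g(y)|-Cr\big)\le C\lambda(B_r(y)).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix an integer $l>k+n/2$, so that $H^l\subset C^k_0$. The formula
$$
T(\psi):=\Lambda(\D\psi)=\int\D\psi\cdot d\mu,\qquad\psi\in H^l,
$$
defines an element $T=\D^*\mu$ of $H^{-l}$. By the definition of a multiplier, $T$ vanishes in $\Om$ but not identically. Since $\D(-\Delta)^t\zeta=A\zeta$ for $\zeta\in C^\infty_c$, we have $(-\Delta)^tT=g$. By Theorem \ref{UCP}, $g$ vanishes on no non-empty open subset of $\Om$.

Let $O\Subset\Om$ be open, and let $\chi\in C_c^\infty(\Om)$ be equal to $1$ on $O$. For $y\in O$ set
$$
\Psi_y(x):=-c_{n,t}\,(1-\chi(x))\,|x-y|^{-n-2t}.
$$
The map $y\mapsto\Psi_y\in H^l$ is real analytic in $O$. Indeed, replacing $|x-y|^2$ by $\sum(x_i-y_i)^2$ extends it holomorphically to a complex neighbourhood of each point of $O$. So the function $\tilde g:O\to\R^N$ defined by $\tilde g(y)\cdot a=T(\Psi_ya)$, $a\in\R^N$, is real analytic.

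Let $\zeta$ be as in (ii), with support in $O$. Then $\zeta\in C^\beta$ for all non-integer $\beta<k$. As $2t<k$, the function $z=(-\Delta)^t\zeta$ belongs to $L^2\cap L^\infty$, and $\D z=A\zeta$. Moreover,
$$
(1-\chi)z=\int_O\Psi_y\,\zeta(y)\,dy\in H^l\subset\W .
$$
Hence $\chi z\in\W$. Having compact support in $\Om$, it belongs to $\W_0(\Om)$. Therefore
$$
\Lambda(A\zeta)=\Lambda(\D(\chi z))+T((1-\chi)z)=\int_O\tilde g\cdot\zeta\,dy .
$$
Taking $\zeta$ smooth shows that $g=\tilde g$ in $O$. This proves (i) and (ii).

For (iii), take $\rho\in C^\infty_c(B_1)$ with $\int\rho=1$ and a unit vector $a$ with $a\cdot g(y)=|g(y)|$. Apply \eqref{test} to $\zeta=\rho((\cdot-y)/r)a$. The right-hand side is at least $r^n(|g(y)|-Cr)$, and the left-hand side is at most $Cr^{-k}\lambda(B_r(y))$.
\end{proof}

We come to the main step. In it, and when it is applied, we abbreviate $\omega_r(\cdot-x_0)$ to $\omega_r$ and write
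$$
L_r:=\int_{\R^n}\omega_r\,d\lambda .
$$

\begin{Lemma}[Differentiation with respect to a multiplier]\label{key}
Let $\Lambda$ be a multiplier on $\Om$, let $u\in\W$, and set $U=\D u$. For a.e.\ $x_0\in\Om$ we have $L_r>0$, and the following hold as $r\to0$.
\begin{enumerate}[(i)]
\item $\int b\,\omega_r\,d\lambda=o(L_r)$ for every bounded continuous function $b$ with $b(x_0)=0$.
\item $\Lambda\big(\chi\,\omega_r\,(U-U(x_0))\big)=o(L_r)$ for every $\chi\in C^\infty_c(\Om)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $x_0$ be a point as in Lemma \ref{taylor} with $g(x_0)\ne0$. By Lemma \ref{analytic}(i), almost every point of $\Om$ has these properties. By \eqref{lower},
\begin{equation}\label{Lr}
L_r\ge2^{-n-k}\lambda(B_r(x_0))\ge c\,r^{n+k}\qquad\mbox{for small }r .
\end{equation}
For fixed $\rho>0$ we have $\omega_r\le(r/\rho)^{2(n+k)}$ outside $B_\rho(x_0)$. Thus the probability measures $\omega_r\lambda/L_r$ concentrate at $x_0$, which gives (i).

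For (ii), let $v,F,P$ be as in Lemma \ref{taylor}, and set
$$
\zeta_r:=\chi\,\omega_r\,(v-P).
$$
For $0\le i\le k$ we have $|D^i(\chi\omega_r)|\le C\omega_r|x-x_0|^{-i}$, with $C$ independent of $r$. Also,
$$
A(v-P)=U-U(x_0)-(F-F(x_0)).
$$
By the Leibniz rule, a.e.\ on $\supp\chi$,
$$
\big|A\zeta_r-\chi\omega_r(U-U(x_0))\big|\le C\omega_r\Big(|F-F(x_0)|+\sum_{j<k}\frac{|D^j(v-P)|}{|x-x_0|^{k-j}}\Big).
$$
The bracket does not depend on $r$. It is continuous, and it tends to $0$ at $x_0$. So there is a non-negative $b\in C_c(\R^n)$, with $b(x_0)=0$ and independent of $r$, such that
$$
\big|A\zeta_r-\chi\omega_r(U-U(x_0))\big|\le b\,\omega_r,\qquad|\zeta_r|\le b\,\omega_r\,|x-x_0|^k\qquad\mbox{a.e.\ in }\R^n .
$$
In particular, \eqref{test} applies to $\zeta_r$, and we obtain
\begin{align*}
\big|\Lambda\big(\chi\omega_r(U-U(x_0))\big)\big|&\le\int b\,\omega_r\,d\lambda+\Big|\int_\Om g\cdot\zeta_r\,dx\Big|\\
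&\le\int b\,\omega_r\,d\lambda+Cr^{n+k}\int_{\R^n}\frac{b(x_0+rz)\,|z|^k}{(1+|z|^2)^{n+k}}\,dz .
\end{align*}
The first term is $o(L_r)$ by (i). The last integral tends to $0$ by dominated convergence, so the second term is $o(L_r)$ by \eqref{Lr}.
\end{proof}

\subsection{PDE derivation}\label{subs:PDE}

The number $e_\infty>0$ is the distance in $L^\infty$ from $\D u_0$ to the subspace $\D\W_0(\Om)$. By the Hahn--Banach theorem, there is $\Lambda\in(L^\infty)^*$ with
\begin{equation}\label{extremal}
\|\Lambda\|=1,\qquad\Lambda(\D u)=e_\infty\quad\forall u\in\W_{u_0}(\Om).
\end{equation}
Every such $\Lambda$ is a multiplier on $\Om$. Indeed, it annihilates $\D\W_0(\Om)$, and by Lemma \ref{coercive}(iii) it cannot annihilate $\D C^\infty_c(\R^n)$. We fix one, with its measures $\mu$ and $\lambda$. The statements about $\D^*\mu$ and $g$ in Theorem \ref{main} follow from Lemma \ref{analytic}.

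Let $u$ be \emph{any} minimiser and $U=\D u$. For $\eta\in C_c(\R^n)$ with $0\le\eta\le1$, we have
$$
\Lambda(\eta U)\le e_\infty|\Lambda|(\eta),\qquad\Lambda((1-\eta)U)\le e_\infty|\Lambda|(1-\eta).
$$
By \eqref{extremal}, the sum of these inequalities is an equality. Therefore
\begin{equation}\label{slack}
\Lambda(\eta U)=e_\infty\int\eta\,d\lambda .
\end{equation}

Let $x_0\in\Om$ be a point as in Lemma \ref{key} with $|U(x_0)|\le e_\infty$. Take $\chi\in C^\infty_c(\Om)$ with $0\le\chi\le1$ and $\chi(x_0)=1$, and apply \eqref{slack} to $\eta=\chi\omega_r$. Both parts of Lemma \ref{key} together give
$$
e_\infty L_r=U(x_0)\cdot\int\omega_r\,d\mu+o(L_r).
$$
The vectors $a_r:=L_r^{-1}\int\omega_r\,d\mu$ thus satisfy
$$
|a_r|\le L_r^{-1}\int\omega_r\,d|\mu|\le1,\qquad a_r\cdot U(x_0)\to e_\infty .
$$
It follows that $|U(x_0)|=e_\infty$, that $a_r\to U(x_0)/e_\infty$, and that $L_r^{-1}\int\omega_r\,d|\mu|\to1$. Hence the limit in \eqref{sgn} exists at $x_0$. We have proved that every minimiser satisfies
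\begin{equation}\label{every}
|\D u|=e_\infty,\qquad\D u=e_\infty\sgn\mu\qquad\mbox{a.e.\ in }\Om .
\end{equation}

In $\R^n\setminus\overline\Om$, the function $U=\D u_0+\D(u-u_0)$ is continuous and tends to $0$ at infinity. On this set, \eqref{slack} says that $U\cdot\mu=e_\infty\lambda$ as measures. Since $|U|\le e_\infty$ and $|\mu|\le\lambda$, we get $\lambda=|\mu|$ there, together with \eqref{PDEout}. As $|U|<e_\infty$ near infinity, $\mu$ has compact support.

\subsection{Uniqueness}\label{subs:unique}

The measure $\mu$ was fixed before the minimiser. So, by \eqref{every}, all minimisers solve the same equation $\D u=e_\infty\sgn\mu$ a.e.\ in $\Om$. By Lemma \ref{kernel}, this equation has at most one solution in $\W_{u_0}(\Om)$. The proof of Theorem \ref{main} is complete.\qed

\begin{Corollary}[Convergence of the $L^p$-approximation]\label{Lp}
In Theorem \ref{main}, suppose that $u_0$ has compact support. For large $p<\infty$, let $u_p$ minimise $\|\D u\|_{L^p(\R^n)}$ among bounded maps with the exterior conditions of $\W_{u_0}(\Om)$. Then, as $p\to\infty$, we have $u_p\to u_\infty$ uniformly and $\D u_p\to\D u_\infty$ strongly in $L^q(\Om)$ for every $q<\infty$.
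\end{Corollary}

\begin{proof}
Both $\D u_0$ and $\D u_\infty$ belong to $L^1\cap L^\infty$. By Lemma \ref{coercive}(ii), the exterior conditions make sense for large $p$, and $u_p$ exists by the direct method. We have
$$
\|\D u_p\|_{L^p(\R^n)}\le\|\D u_\infty\|_{L^p(\R^n)}\to e_\infty,
$$
so $u_p-u_0$ is bounded in $C^\alpha$, with $\alpha$ as in Section \ref{subs:exist}. By H\"older's inequality,
$$
\limsup_{p\to\infty}\|\D u_p\|_{L^q(B)}\le|B|^{1/q}e_\infty
$$
for every bounded open set $B$ and every $q\in(1,\infty)$. Hence every limit point of $(u_p)$ is a minimiser of $E_\infty$, and so equals $u_\infty$. For $B=\Om$, the right-hand side is $\|\D u_\infty\|_{L^q(\Om)}$ by \eqref{eikonal}. Uniform convexity of $L^q$ turns weak convergence into strong convergence.
\end{proof}

\subsection{Regularity and stability}\label{subs:reg}

We now prove Theorem \ref{regularity}, so $\D=D^s$ and $k=1$. The proof applies to the function $g$ of any $\Lambda$ satisfying \eqref{extremal}. After multiplying $u_0$ by a constant, we may assume that $e_\infty=1$.

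Let $w\in\W_{u_0}(\Om)$ satisfy $E_\infty(w)^2\le1+\eps$, where $0\le\eps\le3$. Set $W=D^sw$ and
$$
\delta_r(x):=1+\eps-\Big|\fint_{B_r(x)}W\Big|^2 .
$$
This function is continuous and $0\le\delta_r\le4$. Denote by $S^d$ the closed $d$-neighbourhood of $S$, and fix $d>0$ with $S^{3d}\subset\Om$. Take $\eta\in C^\infty_c(\Om)$ with $0\le\eta\le1$ and $\eta=1$ on $S^{3d}$. Choose $r_0\le d/2$ so small that $4r_0\|D\eta\|_{L^\infty}\le1$ and \eqref{lower} holds on $S^d$ for $r\le r_0$. The constants below do not depend on $w$, $\eps$ or $r$.

\medskip
\noindent\emph{Step 1: an estimate with respect to $\lambda$.} We claim that
\begin{equation}\label{step1}
\int_{S^{2d}}\delta_r\,d\lambda\le C(\eps+r^2),\qquad0<r\le2r_0 .
\end{equation}
The rows of $W$ are curl-free, so $W=Dv$ for a Lipschitz map $v$ on $\R^n$. We may assume that $|v|\le C$ in $\Om$. For $|h|\le2r_0$, the map $\Phi_h(x)=x+\eta(x)h$ is a diffeomorphism of $\R^n$ equal to the identity outside $\supp\eta$. Set
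$$
v^r(x):=\fint_{B_1}v(\Phi_{rz}(x))\,dz,\qquad\overline W(x):=\fint_{B_1}W(\Phi_{rz}(x))\,dz,\qquad\delta:=1+\eps-|\overline W|^2\ge0 .
$$
Then $\delta=\delta_r$ on $S^{3d}$, and $\fint_{B_1}|W\circ\Phi_{rz}-\overline W|^2dz\le\delta$ a.e. Since $z$ has mean zero on $B_1$, the chain rule gives
$$
Dv^r=\overline W+r\fint_{B_1}\big((W\circ\Phi_{rz}-\overline W)z\big)\otimes D\eta\,dz\qquad\mbox{a.e.}
$$
Thus $|Dv^r-\overline W|\le Cr\sqrt\delta$. By Young's inequality,
\begin{equation}\label{gain}
|Dv^r|^2\le1+\eps-\tfrac12\delta+Cr^2\qquad\mbox{a.e.\ in }\R^n .
\end{equation}

Let $\hat g\in C_c^\infty(\Om)$ be equal to $g$ on $\supp\eta$, and put $J(h)=\int\hat g\cdot(v\circ\Phi_h)\,dx$. The change of variables $y=\Phi_h(x)$ shows that $J$ is smooth, with $|D^2J|\le C$. By \eqref{extremal} and \eqref{test},
$$
\Lambda(Dv^r)=1+\int_\Om g\cdot(v^r-v)\,dx=1+\fint_{B_1}\big(J(rz)-J(0)\big)\,dz\ge1-Cr^2 .
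$$
On the other hand, \eqref{gain} gives
$$
\Lambda(Dv^r)\le\tfrac12|\Lambda|\big(1+|Dv^r|^2\big)\le1+\tfrac12\eps+Cr^2-\tfrac14|\Lambda|(\delta).
$$
So $|\Lambda|(\delta)\le C(\eps+r^2)$. This implies \eqref{step1}, because $\delta\ge\chi\delta_r$ for a continuous cut-off $\chi$ that equals $1$ on $S^{2d}$ and is supported in $S^{3d}$.

\medskip
\noindent\emph{Step 2: passage to Lebesgue measure.} Let $r\le r_0$. The function $\xi\mapsto1+\eps-|\xi|^2$ is concave, and it is non-negative on a ball containing the values of $W$. If $|x-y|<r$, then $B_r(y)\subset B_{2r}(x)$, and therefore $\delta_{2r}(x)\ge2^{-n}\delta_r(y)$. By Fubini's theorem and \eqref{step1},
$$
\int_{S^d}\delta_r(y)\,\lambda(B_r(y))\,dy\le Cr^n\int_{S^{2d}}\delta_{2r}\,d\lambda\le Cr^n(\eps+r^2).
$$
Inserting \eqref{lower} with $k=1$, we find that $\int_{S^d}|g|\,\delta_r\,dy\le C(r+\eps/r)$.

Now let $f\ge0$ satisfy
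\begin{equation}\label{fcond}
\fint_{B_{r/2}(y)}f\le C\delta_r(y)\qquad\forall y\in S^d .
\end{equation}
Since $g$ is Lipschitz on $S^{2d}$, we conclude that
\begin{equation}\label{step2}
\int_S|g|f\,dx\le\int_{S^d}\fint_{B_{r/2}(y)}|g|f\,dx\,dy\le C\int_{S^d}(|g|+r)\,\delta_r\,dy\le C\Big(r+\frac\eps r\Big).
\end{equation}

\medskip
\noindent\emph{Step 3: conclusion.} For \eqref{besov} it suffices to consider $0<|h|\le r_0/2$. Take $w=u_\infty$, $\eps=0$, $r=2|h|$ and $f=|W(\cdot+h)-W|^2$. The variance of $W$ on $B_r(y)$ is at most $\delta_r(y)$, so \eqref{fcond} holds. Then \eqref{step2} gives \eqref{besov}.

For \eqref{stability}, let $\eps=E_\infty(u)^2-1\le3(E_\infty(u)-1)$, and take $w=\frac12(u+u_\infty)$. By the parallelogram law,
$$
f:=|D^su-D^su_\infty|^2\le4(1+\eps-|W|^2).
$$
So \eqref{fcond} holds by Jensen's inequality. If $0<\eps\le r_0^2$, we take $r=\sqrt\eps$ in \eqref{step2}. If $\eps=0$ we let $r\to0$, and if $\eps>r_0^2$ the estimate is trivial.

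\medskip
\noindent\emph{Step 4: optimality.} Let $n=N=1$ and $\Om=(-1,1)$, and recall that $2t=1-s$. Riesz's balayage formula (\cite{R}, \cite[Chapter I, \S6]{L}) states that
$$
|x-a|^{2t-1}=\frac{\sin\pi t}\pi\int_{-1}^1\frac{(a^2-1)^t}{(1-y^2)^t\,|a-y|}\,|x-y|^{2t-1}\,dy,\qquad|x|<1<|a| .
$$
We use it with $a=\pm2$. For a suitable $c>0$, the measure $\nu$ with masses $\pm1$ at the points $\pm2$ and with density
$$
f_0(y)=-\frac{c\,y}{(1-y^2)^t(4-y^2)}\qquad\mbox{in }\Om
$$
satisfies $K*\nu=0$ in $\Om$. Hence $\int D^s\phi\,d\nu=0$ for $\phi\in C^\infty_c(\Om)$. This extends to all $\phi\in\W_0(\Om)$. Indeed, dilation and mollification give $\phi_j\in C^\infty_c(\Om)$ with $D^s\phi_j\to D^s\phi$ weakly$^*$ in $L^\infty$ and uniformly near $\pm2$.

Choose an even, compactly supported Lipschitz function $v$, smooth away from $0$, such that $|v'|\le1$, $v'=-1$ on $(0,1]$ and $v'(2)=1$. Let $\chi\in C^\infty_c(\Om)$ be equal to $1$ near $0$, and set
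$$
u:=(-\Delta)^tv,\qquad u_0:=(1-\chi)u\in C^1_0 .
$$
Then $u\in\W_{u_0}(\Om)$ and $D^su=v'$. Every competitor $w$ satisfies
$$
\int D^sw\,d\nu=\int v'\,d\nu=|\nu|(\R).
$$
Therefore $e_\infty=1$ and $u=u_\infty$. Integration against $\nu/|\nu|(\R)$ has norm one on the bounded functions that are continuous near $\pm2$. A Hahn--Banach extension of it satisfies \eqref{extremal}. The corresponding $g$ is a non-zero multiple of $f_0'$ in $\Om$, so $g(0)\ne0$.

Take $S=[-\frac12,\frac12]$. Since $D^su_\infty=-\sgn x$ in $\Om$, the left-hand side of \eqref{besov} is at least $c|h|$ for small $h$. Next, for small $r$, set
$$
\zeta_r:=-(r-|x|)_+,\qquad w_r:=u+\chi(-\Delta)^t\zeta_r\in\W_{u_0}(\Om).
$$
The $C^1$-norm of $(1-\chi)(-\Delta)^t\zeta_r$ is at most $C\|\zeta_r\|_{L^1}=Cr^2$. Thus $D^sw_r=v'+\zeta_r'+O(r^2)$ uniformly, and $v'+\zeta_r'$ is obtained from $v'$ by setting it to $0$ on $(-r,r)$. So $E_\infty(w_r)-e_\infty\le Cr^2$, while the left-hand side of \eqref{stability} is at least $cr$. This completes the proof of Theorem \ref{regularity}.\qed

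\section{More general supremands}\label{sec:gen}

Let $H:\R^n\times\R^M\to[0,\infty)$ be a Carath\'eodory function that is convex in the second variable and continuous on $\Om\times\R^M$. Assume that
$$
\sup_xH(x,\xi)<\infty\quad\forall\xi\in\R^M,\qquad\inf_xH(x,\xi)\to\infty\quad\mbox{as }|\xi|\to\infty .
$$
For $Z\in L^\infty$ and $u\in\W$ we now set
$$
\mathcal E(Z):=\esssup_{x\in\R^n}H(x,Z(x)),\qquad E_\infty(u):=\mathcal E(\D u).
$$
We allow any datum $u_0\in\W$. The regularity of the datum is replaced by a comparison between $e_\infty=\inf_{\W_{u_0}(\Om)}E_\infty$ and
$$
e_*:=\inf\{E_\infty(u+\psi):u\in\W_{u_0}(\Om),\ \psi\in C^\infty_c(\R^n)\}\le e_\infty .
$$
If $H(\cdot,0)=0$ and $\D u_0\in C_0$, then $e_*=0$ by Lemma \ref{coercive}(iii). The condition $e_*<e_\infty$ below resembles the uniqueness criterion of Adamjan, Arov and Kre\u\i n \cite{AAK} for Nehari's problem, where the essential norm of a Hankel operator is required to be smaller than its norm.

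\begin{Theorem}\label{general}
Let $\Om\subset\R^n$ be bounded and open, let $\D$ be as in \eqref{E}, and let $u_0\in\W$. Then $E_\infty$ has a minimiser in $\W_{u_0}(\Om)$. If $e_*<e_\infty$, then every minimiser satisfies
\begin{equation}\label{satH}
H(x,\D u(x))=e_\infty\qquad\mbox{for a.e.\ }x\in\Om .
\end{equation}
Suppose in addition that (a), (b) or (c) of Theorem \ref{main} holds, and that for a.e.\ $x\in\Om$ the set $\{\xi:H(x,\xi)=e_\infty\}$ contains no line segment. Then the minimiser is unique.
\end{Theorem}

\begin{proof}
\emph{i) Existence.} The functional $\mathcal E$ is convex and bounded on bounded sets. Its sublevel sets are bounded, convex and closed under a.e.\ convergence, hence weakly$^*$ closed. So the argument of Section \ref{subs:exist} gives a minimiser.

\emph{ii) The multiplier.} The function
$$
Z\mapsto\inf_{u\in\W_{u_0}(\Om)}\mathcal E(\D u+Z)
$$
is convex and locally bounded on $L^\infty$, so it has a subgradient $\Lambda$ at $0$. This means that
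\begin{equation}\label{subgrad}
\Lambda(Z)\le\mathcal E(\D u+Z)-e_\infty\qquad\forall Z\in L^\infty,\quad\forall u\in\W_{u_0}(\Om).
\end{equation}
Taking $Z=\pm\D\phi$ and the infimum over $u$, we get $\Lambda(\D\phi)=0$ for $\phi\in\W_0(\Om)$. Since $e_*<e_\infty$, we also get $\Lambda(\D\psi)<0$ for some $\psi\in C^\infty_c(\R^n)$. Thus $\Lambda$ is a multiplier on $\Om$.

\emph{iii) Proof of \eqref{satH}.} Let $u$ be a minimiser and $U=\D u$. Suppose that $H(x_0,U(x_0))<e_\infty$ at a point $x_0$ as in Lemma \ref{key}. By continuity, there are $\delta>0$ and a ball $B\subset\Om$ centred at $x_0$ such that $H(x,\xi)\le e_\infty$ for $x\in B$ and $|\xi-U(x_0)|\le\delta$. Take $\chi\in C^\infty_c(B)$ with $0\le\chi\le1$ and $\chi(x_0)=1$, and set $\eta=\chi\omega_r$. If $|Z|\le\eta$, then convexity gives
$$
\mathcal E\big((1-\eta)U+\eta U(x_0)+\delta Z\big)\le e_\infty .
$$
By \eqref{subgrad}, $\delta\Lambda(Z)\le\Lambda(\eta(U-U(x_0)))$. We take the supremum over $Z$ and use Lemma \ref{key}(ii) to obtain
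$$
\delta\int\chi\omega_r\,d\lambda\le o(L_r).
$$
By Lemma \ref{key}(i), the left-hand side is $\delta L_r+o(L_r)$. This contradiction proves \eqref{satH}.

\emph{iv) Uniqueness.} If $u_1,u_2$ are minimisers, so is their average, and all three satisfy \eqref{satH}. For a.e.\ $x\in\Om$, the convex function $H(x,\cdot)$ is then equal to $e_\infty$ on the segment between $\D u_1(x)$ and $\D u_2(x)$. Hence $\D u_1=\D u_2$ a.e.\ in $\Om$, and Lemma \ref{kernel} gives $u_1=u_2$.
\end{proof}

\begin{Corollary}[The clamped eigenvalue problem]\label{eigen}
Let $\Om\subset\R^n$ be a non-empty bounded open set and let $\D$ be as in \eqref{E}. Then
$$
\kappa:=\inf\big\{\|\D u\|_{L^\infty(\R^n)}:u\in\W_0(\Om),\ \|u\|_{L^\infty}=1\big\}
$$
is positive and attained, and every minimiser satisfies $|\D u|=\kappa$ a.e.\ in $\Om$.
\end{Corollary}

\begin{proof}
Positivity and existence follow from Lemma \ref{coercive}(ii) and the direct method. Let $u$ be a minimiser. Choose $x_*\in\Om$ with $|u(x_*)|=1$, and set $\Om'=\Om\setminus\{x_*\}$. Every $w\in\W_u(\Om')$ belongs to $\W_0(\Om)$ and has $\|w\|_{L^\infty}\ge1$. So $u$ minimises $\|\D w\|_{L^\infty}$ in $\W_u(\Om')$, with minimum $\kappa$.

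Let $\psi\in C_c^\infty(\Om)$ have the same derivatives of order less than $\sigma$ as $u$ at $x_*$. Then $\psi\in\W_u(\Om')$, so $e_*=0<\kappa$ for this problem. We conclude by applying \eqref{satH} on $\Om'$ with $H(x,\xi)=|\xi|$.
\end{proof}

We end by showing that neither the condition on the level sets nor the condition $e_*<e_\infty$ can be omitted from Theorem \ref{general}.

\begin{Example}[Flat level sets]
Let $\D=D^s$, $N=2$ and $H(\xi)=\max\{|\xi^1|,|\xi^2|\}$, where $\xi^1,\xi^2$ are the rows of $\xi$. Take $u_0=(a,0)$, with $a$ as in Theorem \ref{main}, and let $a_\infty$ be the corresponding scalar minimiser. Then $(a_\infty,\phi)$ is a minimiser for every sufficiently small $\phi\in\W_0(\Om)$.
\end{Example}

\begin{Example}[Rough exterior data]\label{rough}
Let $n=N=1$, $\Om=(-1,1)$, $\D=D^s$ and $H(\xi)=|\xi|$. Set
$$
v(x)=\tfrac12(1-|x-3|)_+^2,\qquad u_0=(-\Delta)^tv\in\W .
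$$
Then $D^su_0=v'$ jumps from $1$ to $-1$ at $x=3$, and $|v'|=(1-|x-3|)_+$. For $\phi\in\W_0(\Om)$ and $\psi\in C^\infty_c(\R)$, the function $D^s(\phi+\psi)$ is continuous near $3$. Hence $e_*=e_\infty=1$. So $u_0$ is a minimiser, although $D^su_0=0$ in $\Om$. Moreover, if $\phi\in C^\infty_c(\Om)$ satisfies the single linear condition $D^s\phi(3)=0$, then $|D^s\phi(x)|\le C\min\{1,|x-3|\}$. Therefore $u_0+\delta\phi$ is a minimiser for all small $\delta$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AAK} V.~M. Adamjan, D.~Z. Arov, M.~G. Kre\u\i n, \emph{Infinite Hankel matrices and generalized Carath\'eodory--Fej\'er and Riesz problems}, Funct. Anal. Appl. 2 (1968), 1--18.

\bibitem{A} G. Aronsson, \emph{Extension of functions satisfying Lipschitz conditions}, Ark. Mat. 6 (1967), 551--561.

\bibitem{ARS} A. Azevedo, J.~F. Rodrigues, L. Santos, \emph{Nonlocal Lagrange multipliers and transport densities}, arXiv:2208.14274.

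\bibitem{BCF} C. Bjorland, L. Caffarelli, A. Figalli, \emph{Nonlocal tug-of-war and the infinity fractional Laplacian}, Comm. Pure Appl. Math. 65 (2012), 337--380.

\bibitem{Bu} C. Bucur, \emph{Some observations on the Green function for the ball in the fractional Laplace framework}, Commun. Pure Appl. Anal. 15 (2016), 657--699.

\bibitem{CC} S. Carano, A. Carbotti, \emph{On the first eigenvalue of the infinity Fractional Bilaplacian}, arXiv:2611.33000.

\bibitem{CKM} S. Carano, N. Katzourakis, R. Moser, \emph{Energy maximum principles for vectorial higher-order absolute minimisers in $L^\infty$ and $L^p$}, arXiv:2606.07767.

\bibitem{CM} S. Carano, R. Moser, \emph{An $L^\infty$-variational problem involving the Fractional Laplacian}, arXiv:2510.14476.

\bibitem{CLM} A. Chambolle, E. Lindgren, R. Monneau, \emph{A H\"older infinity Laplacian}, ESAIM Control Optim. Calc. Var. 18 (2012), 799--835.

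\bibitem{dFG} D.~G. de Figueiredo, J.-P. Gossez, \emph{Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations 17 (1992), 339--346.

\bibitem{DSV} S. Dipierro, O. Savin, E. Valdinoci, \emph{All functions are locally $s$-harmonic up to a small error}, J. Eur. Math. Soc. 19 (2017), 957--966.

\bibitem{EGa} L.~C. Evans, W. Gangbo, \emph{Differential equations methods for the Monge--Kantorovich mass transfer problem}, Mem. Amer. Math. Soc. 137 (1999), no.~653.

\bibitem{EY} L.~C. Evans, Y. Yu, \emph{Various properties of solutions of the infinity-Laplacian equation}, Comm. Partial Differential Equations 30 (2005), 1401--1428.

\bibitem{GSU} T. Ghosh, M. Salo, G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020), 455--475.

\bibitem{J} R. Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Ration. Mech. Anal. 123 (1993), 51--74.

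\bibitem{KM} N. Katzourakis, R. Moser, \emph{Existence, uniqueness and structure of second order absolute minimisers}, Arch. Ration. Mech. Anal. 231 (2019), 1615--1634.

\bibitem{KM2} N. Katzourakis, R. Moser, \emph{Minimisers of supremal functionals and mass-minimising 1-currents}, Calc. Var. Partial Differential Equations 64 (2025).

\bibitem{KS} C. Kreisbeck, H. Sch\"onberger, \emph{Quasiconvexity in the fractional calculus of variations: characterization of lower semicontinuity and relaxation}, Nonlinear Anal. 215 (2022), 112625.

\bibitem{L} N.~S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{M} R. Moser, \emph{A characterisation of $\infty$-harmonic maps in terms of $1$-currents}, arXiv:2606.10897.

\bibitem{R} M. Riesz, \emph{Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged) 9 (1938), 1--42.

\bibitem{Sa} F. Santambrogio, \emph{Regularity via duality in calculus of variations and degenerate elliptic PDEs}, J. Math. Anal. Appl. 457 (2018), 1649--1674.

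\bibitem{Sc} H. Sch\"onberger, \emph{Characterization of lower semicontinuity and relaxation of fractional integral and supremal functionals}, Master's thesis, Utrecht University, 2021.

\bibitem{SS} S. Sheffield, C.~K. Smart, \emph{Vector-valued optimal Lipschitz extensions}, Comm. Pure Appl. Math. 65 (2012), 128--154.

\bibitem{ShS} T.-T. Shieh, D. Spector, \emph{On a new class of fractional partial differential equations}, Adv. Calc. Var. 8 (2015), 321--336.

\end{thebibliography}

\end{document}
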